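# Support Recovery with Sparse CCA of Arbitrary Rank: Information Theoretic and Computational Limits, and the Price of Unknown Covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact support recovery in Gaussian sparse canonical correlation analysis (CCA) when the number $r$ of canonical pairs may grow with the sparsity $s$. The known limits, about $s$ samples statistically and $s^2$ in polynomial time, are rank-one phenomena. For delocalized directions, and up to logarithms, we prove the following. A sequence of convex programs recovers the support from $s^2/r$ samples, with unknown covariances and no eigengap. With known covariances the minimax sample size is $\min(s,s^{3/2}/r)$, which can be as small as $\sqrt s$. We determine it up to constants for every signal strength. With unknown, well-conditioned covariances, $s^{1-\varepsilon}$ samples are necessary at every rank, so the nuisance parameters can nearly square the sample size. Finally, a low-degree lower bound matches the threshold $s^2/r$, and for $r\ge\sqrt s$ a subexponential algorithm matches it throughout the hard regime.

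## I. Introduction

CCA [2] describes the linear dependence between two random vectors through pairs of maximally correlated linear combinations. In high dimensions one assumes that these combinations involve few variables [3], and the identity of those variables is often the main object of interest.

Formally, we observe $n$ independent copies of a centered pair $(X,Y)\in\mathbb R^p\times\mathbb R^p$ with

$$\Sigma_{xy}=\Sigma_xU\Lambda V^T\Sigma_y,\qquad U^T\Sigma_xU=V^T\Sigma_yV=I_r .$$

The diagonal matrix $\Lambda$ holds the $r$ nonzero canonical correlations. The goal is to recover the sets $S$ and $T$ of nonzero rows of $U$ and $V$, each of size $s$.

Laha and Mukherjee [1] showed that this is impossible when $s\gtrsim n/\log p$, and gave low-degree evidence that it is hard when $s\gg\sqrt n$. They gave efficient methods in the remaining range, for known or sparse precision matrices. Their eigengap assumption forces $r$ to be bounded, and their lower bounds use $r=1$. Gao, Ma and Zhou [5] allow general rank in the estimation problem, but their efficient estimator needs $n\gtrsim s^2\log p$ whatever the rank. For estimation, not knowing $\Sigma_x$ and $\Sigma_y$ does not change the minimax rate [4], [5].

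This work suggests three principles: support recovery needs more samples than there are active variables, efficient recovery needs quadratically many, and the nuisance parameters are statistically free. We show that all three fail when the two views share many factors, and we find what replaces them.

### A. Summary of Main Results

Let $\zeta$ be a lower bound on the norms of the nonzero rows of $U$ and $V$. We call the directions *delocalized* if $\zeta^2\asymp r/s$, the largest possible order.

*1) General methodology.* Section III-A gives a polynomial time method that succeeds when $n\gtrsim s\log p/\zeta^2$. It assumes nothing about $\Sigma_x,\Sigma_y$ beyond bounded eigenvalues.

*2) Information theoretic limits.* With known covariances, Section III-B shows that the minimax sample size has order

$$n^*=\frac{\log p+\sqrt{r\log p}}{\zeta^2}+\min\Big\{s,\ \frac{\sqrt{s\log p}}{\zeta^2}\Big\}.\tag{1}$$

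*3) The price of unknown covariances.* Section III-C shows that without this knowledge $s^{1-\varepsilon}$ samples are necessary at every rank.

*4) Computational limits.* Sections III-D and III-E give a low-degree lower bound and a subexponential algorithm. Both have exponent $s^4/(nr)^2$ when $r\ge\sqrt s$.

The table gives the sample sizes for delocalized directions and $p\ge s^2$, up to logarithms.

| | Any method | Polynomial time |
|---|---|---|
| Bounded rank [1] | $s$ | $s^2$ |
| Rank $r$, known $\Sigma_x,\Sigma_y$ | $\min(s,\ s^{3/2}/r)$ | $s^2/r$ |
| Rank $r$, unknown $\Sigma_x,\Sigma_y$ | between $s^{1-\varepsilon}$ and $s$ | $s^2/r$ |

The lower bounds in the last column hold for low-degree polynomials. All other entries are unconditional.

Related effects are known elsewhere. Many responses help in multivariate regression [7], and many measurement vectors allow recovery with fewer measurements than active variables [8]. In those models the responses are given, whereas here both supports are hidden. In additive noise, a sparse submatrix of arbitrary rank can be estimated efficiently at nearly the optimal Frobenius rate [9]. The difference between known and unknown design covariance in estimating explained variance [10], [11] motivated our Theorem 3.

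### B. Notation

We write $L=\log p$. The $n\times p$ data matrices are $\mathbf X,\mathbf Y$, with columns $x_i,y_j$. Sample covariances carry hats. For a matrix $M$, $M_{i*}$ and $M_{*j}$ are a row and a column, $\|M\|$ is the operator norm, and $\|M\|_1=\sum|M_{ij}|$. Constants $c,C$ may change from line to line and depend only on the model constant $B$, and on $\eta$ where it appears. "With high probability" (w.h.p.) means with probability $1-O(1/p)$.

## II. Mathematical Formalism

**Definition 1.** The class $\mathcal P(r,s,\zeta,B)$ consists of the centered Gaussian laws of $(X,Y)$ such that:

- **A1.** The eigenvalues of $\Sigma_x$ and $\Sigma_y$ lie in $[1/B,B]$.
- **A2.** $\Sigma_{xy}$ has rank $r$, and the nonzero canonical correlations are at least $1/B$.
- **A3.** $|S|=|T|=s$.
- **A4.** Every nonzero row of $U$ and of $V$ has Euclidean norm at least $\zeta$.

This is the Gaussian model of [1] without the eigengap. For bounded $r$, $\zeta$ is equivalent to the signal strength used there. Since $\|U\|_F^2\le Br$, we always have $\zeta^2\le Br/s$.

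We work with

$$\Theta=\Sigma_x^{-1}\Sigma_{xy}\Sigma_y^{-1}=U\Lambda V^T .$$

Its nonzero rows and columns are $S$ and $T$, and they have norm at least $\theta=\zeta B^{-3/2}$. Its nonzero singular values lie in $[B^{-2},B]$.

A *decoder* is a possibly randomized estimator of $(S,T)$. It may use $r,s,\zeta,B$. The information theoretic lower bounds assume the following.

**Condition 1.** For a fixed $\eta>0$, we have $p\ge s^{1+\eta}$, $r\le s/2$ and $\zeta^2\le r/(8s)$. Also, $B$ exceeds an absolute constant and $s$ is sufficiently large.

## III. Main Results

### A. A Polynomial Time Method for Unknown Covariances

For $I,J\subset[p]$ define

$$F(M)=\tfrac12\operatorname{tr}(M^T\widehat\Sigma_xM\widehat\Sigma_y)-\langle M,\widehat\Sigma_{xy}\rangle,$$

$$\operatorname{pen}_{I,J}(M)=\|M_{(I\times J)^c}\|_1+\sqrt s\sum_{i\notin I}\|M_{i*}\|_2+\sqrt s\sum_{j\notin J}\|M_{*j}\|_2 .$$

The loss $F$ is convex and bounded below. It is used with an $\ell_1$ penalty in [6], where support containment is proved under an incoherence condition. We combine it with a two-sided sparse-group penalty [13] and with multi-stage convex relaxation [12].

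> **Algorithm 1.** Start from $I=J=\emptyset$ and repeat $\lfloor\log_2s\rfloor+2$ times:
>
> 1. Find $\widehat M$ minimizing $F+\lambda\operatorname{pen}_{I,J}$ to additive accuracy $\epsilon_0$.
> 2. Set $I=\{i:\|\widehat M_{i*}\|_2\ge\theta/2\}$ and $J=\{j:\|\widehat M_{*j}\|_2\ge\theta/2\}$.
>
> Return $(I,J)$.

**Theorem 1.** *Let $(X,Y)$ be Gaussian and satisfy A1. Suppose $\Theta$ has at most $s$ nonzero rows and at most $s$ nonzero columns, each of norm at least $\theta$. There are constants $C_1,C,c$ such that, if $\lambda=C_1\sqrt{L/n}$, $\epsilon_0=c\theta^2$ and*

$$n\ge CsL/\theta^2,$$

*then Algorithm 1 returns $(S,T)$ w.h.p.*

For delocalized directions the condition is $n\gtrsim s^2L/r$, which improves the condition of [5] by a factor $r$. Ordinary CCA on the selected variables then coincides with the oracle that knows the supports.

*Main idea behind the proof.* We compare $\widehat M$ with the oracle estimator, at which the gradient of $F$ vanishes on $S\times T$. If $e$ indices are currently misclassified, only $O(se)$ entries are penalized incorrectly, so the squared error is $O(\lambda^2se)$. Each misclassification in the next round costs $\theta^2/16$ of this error, so $e$ halves. The group terms provide curvature from only $n\gtrsim sL$ samples, although $\Theta$ has $s^2$ nonzero entries.

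Theorem 1 requires more than $s$ samples. This raises three questions.

**Question 1.** Can any decoder succeed with $n\ll s$?

**Question 2.** Does the answer depend on knowing $\Sigma_x$ and $\Sigma_y$?

**Question 3.** Can an efficient decoder succeed with $n\ll s^2/r$?

### B. Information Theoretic Limits: Answer to Question 1

**Theorem 2.** *Suppose $\Sigma_x,\Sigma_y$ are known, and let $n^*$ be as in (1).*

*A. If $n\ge Cn^*$, there is a decoder that is correct w.h.p., uniformly over $\mathcal P(r,s,\zeta,B)$.*

*B. Under Condition 1, if $n\le cn^*$, every decoder errs with probability at least $1/2$ for some member of the class with $\Sigma_x=\Sigma_y=I_p$.*

For bounded $r$ we recover $n^*\asymp L/\zeta^2$, as in [1]. For $r\asymp s$ and $\zeta\asymp1$ we get $n^*\asymp\sqrt{sL}+L$. At that sample size even an oracle that knows $S$ and $T$ cannot estimate the directions, yet the supports can be found exactly.

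*Main idea behind the proof.* The quantity $\|\mathbf Y_T^Tx_i\|_2^2$ detects a row of norm $\zeta$ once $n\zeta^2\gtrsim\sqrt{sL}+L$, without estimating its direction. Statistics of this kind are classical in regression [25]. Since $T$ is unknown, we search for a pair $(I,J)$ whose two sides certify each other. A pair with $m$ false indices passes with probability at most $p^{-10m}$, and there are only $O(p^{4m})$ such pairs. The lower bound uses Haar distributed directions, for which the $\chi^2$ divergence has an exact expansion in Schur functions.

### C. The Price of Unknown Covariances: Answer to Question 2

**Theorem 3.** *Suppose $\Sigma_x,\Sigma_y$ are unknown.*

*A. If $n\ge C\{sL+(r+L)/\zeta^2\}$, there is a decoder that is correct w.h.p., uniformly over $\mathcal P(r,s,\zeta,B)$.*

*B. For every $\varepsilon>0$ there is $c_\varepsilon>0$ with the following property. Assume Condition 1, with $s$ large in terms of $\varepsilon$. If $\zeta^2\le c_\varepsilon r/s$ and $n\le s^{1-\varepsilon}$, every decoder errs with probability at least $1/3$ for some member of the class.*

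The constant $B$ does not depend on $\varepsilon$. For example, take $r=s/2$, $p=s^2$ and $\zeta$ a small constant. Then $\sqrt{s\log s}$ samples suffice with known covariances, while $s^{1-\varepsilon}$ are needed without them. In this regime Algorithm 1 is within a factor $s^\varepsilon\log s$ of the minimax sample size, so the computational gap essentially closes.

*Main idea behind the proof.* Whether a variable belongs to $S$ depends on $\Sigma_x^{-1}$, and hence on arbitrarily long paths of correlations. We attach a variable to one of two chains that differ only at their far end. It belongs to the support in one case and not in the other. After a random rotation only the $n\times n$ Gram matrices are informative, and a path of length $K$ changes their law by about $n(n/s)^{K/2}$.

### D. Computational Limits and Low Degree Polynomials: Answer to Question 3

*1) Reduction to a testing problem.* Let $\mathbb Q$ be the law of the sample when $(X,Y)\sim N(0,I_{2p})$. Appendix C constructs an efficiently checkable certificate. If $n\ge Cn^*$, then w.h.p. the true supports are certified, whereas under $\mathbb Q$ w.h.p. no pair is. Checking the output of a successful decoder therefore distinguishes the class from $\mathbb Q$, with polynomial overhead.

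*2) Background.* The low-degree method [14], [15] studies the projection $\mathbb L^{\le D}$ of a likelihood ratio $\mathbb L$ onto polynomials of degree at most $D$. Boundedness of $\|\mathbb L^{\le D}\|_{L_2(\mathbb Q)}$ is taken as evidence that testing needs time $e^{\widetilde\Omega(D)}$. It is evidence only, since general forms of the associated conjecture are false [17], [18].

*3) Main result.* Define a prior $\Pi(m,k)$ as follows. Group the coordinates of each view into pairs, and regard each pair as one complex coordinate. In each view choose $m$ complex coordinates uniformly. On them place independent Haar distributed complex $m\times k$ isometries $U_{\mathbb C}$ and $V_{\mathbb C}$. Put $\Sigma_x=\Sigma_y=I$, and let $\Sigma_{xy}$ be the real form of $\rho\,U_{\mathbb C}V_{\mathbb C}^*$, with $\rho=1/6$.

This law has sparsity $2m$ and rank $2k$. A squared row norm is $\mathrm{Beta}(k,m-k)$, and is below $k/(4m)$ with probability at most $2e^{-0.19k}$. So if $k\ge12\log(2m)$, A4 holds with $\zeta^2=k/(4m)$, with probability tending to one as $m\to\infty$.

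**Theorem 4.** *Let $r\le s\le p$ be even, and let $\mathbb L$ be the likelihood ratio of the $\Pi(s/2,r/2)$ mixture against $\mathbb Q$. There is an absolute constant $c>0$ such that $\|\mathbb L^{\le D}\|_{L_2(\mathbb Q)}^2\le4/3$ whenever*

$$nr\le cp\qquad\text{and}\qquad D\le c\min\Big\{\frac{s^4}{(nr)^2},\ \frac{s^2}{n},\ s\Big\}.$$

For $p\ge s^2$ and $r\ge24\log s$, this matches Theorem 1 up to logarithms, even when the covariances are known. The term $s^2/n$ is the familiar rank-one exponent [1], [19]. The term $s^4/(nr)^2$ is smaller once $n\ge s^2/r^2$.

### E. A Subexponential Algorithm for the Hard Regime

**Theorem 5.** *Suppose $\Sigma_x,\Sigma_y$ are known and $n\ge C(\sqrt{sL}+L)/\zeta^2$. Put $u=s/(n\zeta^2)$. There is a decoder that is correct w.h.p., uniformly over $\mathcal P(r,s,\zeta,B)$, and runs in time $p^{O(1+u^2L+uL^2)}$.*

The decoder guesses a few active variables, as in [19], [20]. For delocalized directions $u^2\asymp s^4/(nr)^2$. If $r\ge\sqrt s$, Theorems 4 and 5 therefore agree up to logarithms in the whole range $s^{3/2}/r\ll n\ll s^2/r$.

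## IV. Discussion

The rank is as important as the sparsity in support recovery. It lowers the computational threshold by a factor $r$. Beyond $r\approx\sqrt s$ it also lowers the statistical threshold polynomially, but only if the covariances are known.

Several points remain open. Our computational lower bound concerns polynomials and is not a reduction from a standard hard problem. For $p<s^2$ it stops at $n\asymp p/r$, and recovery may be harder than detection there. Theorem 3 leaves a factor $s^\varepsilon\log p$ undetermined. All our proofs use Gaussianity.

## Appendix A. Proof Preliminaries

**Fact 1** ([21]). For $n$ samples from $N(0,\Sigma)$ in $\mathbb R^d$ and $d+u\le n$, we have $\|\widehat\Sigma-\Sigma\|\le C\|\Sigma\|\sqrt{(d+u)/n}$ with probability at least $1-2e^{-u}$.

**Fact 2.** Under A1, if $n\ge CL$, then w.h.p., for all $v$ and with $\tau=CL/n$,

$$\tfrac1{2B}\|v\|_2^2-\tau\|v\|_1^2\le v^T\widehat\Sigma_xv\le2B\|v\|_2^2+\tau\|v\|_1^2 .$$

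The same holds for $\widehat\Sigma_y$. This follows from Fact 1, a union bound over supports of size $2k$ with $k=\lfloor cn/L\rfloor$, and [22, Supplement, Lemma 12]. That lemma says that if $|v^TEv|\le\delta$ for all $2k$-sparse unit vectors, then $|v^TEv|\le27\delta(\|v\|_2^2+\|v\|_1^2/k)$ for all $v$.

**Fact 3.** Let $\|A\|,\|A'\|<1$. Let $\mathbb L_A$ be the $n$-sample likelihood ratio of the law with identity marginal covariances and cross-covariance $A$, against $A=0$. A Gaussian integral gives

$$\langle\mathbb L_A,\mathbb L_{A'}\rangle=\det(I-A^TA')^{-n}.$$

The Hermite generating function of one sample is $\exp(u^TAv)$. Hence $\mathbb L_A$ has no components of odd degree, and its component of degree $2j$ is homogeneous of degree $j$ in $A$. So the inner product of the components of degree $2j$ is the coefficient of $t^j$ in $\det(I-tA^TA')^{-n}$. Compare [16].

**Fact 4** (Fano). If $N$ laws all have Kullback–Leibler divergence at most $K$ from one reference law, any method of identifying them has average error at least $1-(K+\log2)/\log N$. Also, $\mathrm{KL}\le\log(1+\chi^2)$.

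**Fact 5.** Let $A$ have rank $r$ and smallest nonzero singular value at least $\sigma$. Every unit vector in its row space is within $\|A'-A\|/\sigma$ of the row space of any matrix $A'$. Indeed, the vector equals $A^Tu$ with $\|u\|_2\le1/\sigma$.

For $k\le a$ there is an $a\times k$ isometry whose rows all have squared norm at least $k/(2a)$: split the rows into $k$ nearly equal groups. We call it *flat*. A *flat block* has identity marginal covariances and cross-covariance $\rho U_0V_0^T$, with $U_0,V_0$ flat.

## Appendix B. Proof of Theorem 1

Since $\theta\le B$, we may assume $n\ge CsL$.

**Step 1: the oracle.** Let $\Theta^*$ vanish outside $S\times T$ and equal $\widehat\Sigma_{x,SS}^{-1}\widehat\Sigma_{xy,ST}\widehat\Sigma_{y,TT}^{-1}$ on it. The same formula with population matrices gives $\Theta$. By Fact 1, w.h.p.

$$\|\Theta^*-\Theta\|\le C\sqrt{(s+L)/n}\le\theta/4 .$$

Let $P_S,P_T$ be the projections onto the column spaces of $\mathbf X_S,\mathbf Y_T$. Then

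$$G:=-\nabla F(\Theta^*)=\mathbf X^T(I-P_SP_T)\mathbf Y/n,$$

which vanishes on $S\times T$.

Write the population regressions as $x_i=\mathbf X_S\gamma_i+\xi_i$ and $y_j=\mathbf Y_T\gamma_j'+\xi_j'$. Since $E[Y|X]=\Sigma_y\Theta^TX$ depends only on $X_S$, the residual $\xi_i$ is independent of $(\mathbf X_S,\mathbf Y)$. Likewise $\xi'_j$ is independent of $(\mathbf X,\mathbf Y_T)$. Now

$$nG_{ij}=\xi_i^T(I-P_SP_T)y_j+(\mathbf X_S\gamma_i)^T(I-P_T)\xi'_j .$$

Each term is conditionally a centered Gaussian whose variance is w.h.p. at most $Cn$, uniformly in $i,j$. So for $C_1$ large, $\max|G_{ij}|\le\lambda/2$ w.h.p. The rest of the proof is deterministic, on these events and that of Fact 2.

**Step 2: curvature.** For a matrix $\Delta$ put

$$Q(\Delta)=\operatorname{tr}(\Delta^T\widehat\Sigma_x\Delta\widehat\Sigma_y),\qquad N_1=\sum_i\|\Delta_{i*}\|_2,\qquad N_2=\sum_j\|\Delta_{*j}\|_2 .$$

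Apply Fact 2 to the vectors $\Delta Y_t$, where $Y_t$ is the $t$-th observation:

$$Q(\Delta)\ge\frac1{2B}\sum_i\Delta_{i*}\widehat\Sigma_y\Delta_{i*}^T-\frac\tau n\sum_t\|\Delta Y_t\|_1^2 .$$

By Fact 2 and Minkowski's inequality,

$$\sum_i\Delta_{i*}\widehat\Sigma_y\Delta_{i*}^T\ge\frac{\|\Delta\|_F^2}{2B}-\tau\sum_i\|\Delta_{i*}\|_1^2\ge\frac{\|\Delta\|_F^2}{2B}-\tau N_2^2,$$

$$\Big(\frac1n\sum_t\|\Delta Y_t\|_1^2\Big)^{1/2}\le\sum_i(\Delta_{i*}\widehat\Sigma_y\Delta_{i*}^T)^{1/2}\le\sqrt{2B}\,N_1+\sqrt\tau\|\Delta\|_1 .$$

Therefore

$$Q(\Delta)\ge\frac{\|\Delta\|_F^2}{4B^2}-C\tau(N_1^2+N_2^2)-C\tau^2\|\Delta\|_1^2.\tag{2}$$

**Step 3: contraction.** Consider a round that starts from $(I,J)$ with $e=|I\triangle S|+|J\triangle T|\le2s$. Put $\Delta=\widehat M-\Theta^*$, $S_+=S\cup I$, $T_+=T\cup J$ and $R=\operatorname{pen}_{S_+,T_+}(\Delta)$. Both $S_+$ and $T_+$ have size at most $3s$.

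At most $se$ entries of $S\times T$ are penalized, and at most $e$ of its rows and columns. By the triangle and Cauchy–Schwarz inequalities,

$$\operatorname{pen}_{I,J}(\Theta^*)-\operatorname{pen}_{I,J}(\widehat M)\le3\sqrt{se}\,\|\Delta\|_F-R .$$

The set $(S_+\times T_+)\setminus(S\times T)$ has at most $3se$ elements, so

$$\langle G,\Delta\rangle\le\tfrac\lambda2R+\lambda\sqrt{se}\,\|\Delta\|_F .$$

Since $F(\widehat M)-F(\Theta^*)=\frac12Q(\Delta)-\langle G,\Delta\rangle$, near-optimality of $\widehat M$ gives

$$\tfrac12Q(\Delta)+\tfrac\lambda2R\le4\lambda\sqrt{se}\,\|\Delta\|_F+\epsilon_0.\tag{3}$$

In particular $R\le12s\|\Delta\|_F+2\epsilon_0/\lambda$. Also,

$$N_1,N_2\le\sqrt{3s}\,\|\Delta\|_F+R/\sqrt s,\qquad\|\Delta\|_1\le3s\|\Delta\|_F+R .$$

Insert these bounds in (2). Since $\tau s$ is small and $\tau\asymp\lambda^2$, we obtain $Q(\Delta)\ge\|\Delta\|_F^2/(8B^2)-C\epsilon_0^2$. With (3), this yields

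$$\|\Delta\|_F^2\le C(\lambda^2se+\epsilon_0).$$

An index misclassified after this round has a row or column of $\Delta$ with norm at least $\theta/4$. So the new count satisfies

$$e'\le32\|\Delta\|_F^2/\theta^2\le e/2+1/4 .$$

As $e'$ is an integer, $e'\le\lfloor e/2\rfloor$. Initially $e\le2s$, so the last round ends with $e'=0$. ∎

## Appendix C. Proof of Theorem 2

### A. Proof of part A

Replace $X$ by $B^{-1/2}\Sigma_x^{-1}X$ plus independent $N(0,I-\Sigma_x^{-1}/B)$ noise, and treat $Y$ likewise. The marginal covariances become $I$ and the cross-covariance becomes $A=\Theta/B$. The nonzero rows and columns of $A$ have norm at least $a=\theta/B$, and its nonzero singular values are at least $B^{-3}$. Split the sample in two halves, and for simplicity let $n$ denote the size of each.

For $Z\in\mathbb R^{n\times t}$ put $H=ZZ^T-n^{-1}\|Z\|_F^2I_n$. Say that $x\in\mathbb R^n$ *passes* $Z$ if

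$$x^THx>2\sqrt{10L}\,\|H\|_F+20L\|H\| .$$

**Lemma 1.** *(a) If $x\sim N(0,I_n)$ and $Z$ is fixed, then $x$ passes with probability at most $p^{-10}$.*

*(b) Suppose the rows of $(x,Z)$ are i.i.d. centered Gaussian, with marginals $N(0,1)$ and $N(0,I_t)$ and cross-covariance $\alpha\in\mathbb R^t$. If $n\|\alpha\|_2^2\ge C(\sqrt{tL}+L)$, then $x$ passes with probability at least $1-Cp^{-10}$.*

The auxiliary lemmas are proved in Appendix G.

To a pair $(I,J)$ of $s$-sets we attach isometries $W_x,W_y$, in one of two ways:

- **(E)** They select the coordinates $I$ and $J$.
- **(P)** They are the top $r$ left and right singular vectors of the block $I\times J$ of $\widehat\Sigma_{xy}$, computed on the first half.

The pair is *certified* if, on the second half, every $x_i$ with $i\in I$ passes $\mathbf YW_y$, and every $y_j$ with $j\in J$ passes $\mathbf XW_x$.

*No false pair is certified.* Let $m=\max(|I\setminus S|,|J\setminus T|)\ge1$, attained by $I$, say. The $m$ false columns $x_i$ are independent standard Gaussian vectors, independent of $\mathbf Y$ and of the first half. By Lemma 1(a), they all pass with probability at most $p^{-10m}$. There are at most $4p^{4m}$ pairs with this value of $m$. Summing over $m$ gives $O(p^{-6})$. Under $\mathbb Q$ the same argument, with $m=s$, shows that w.h.p. no pair is certified.

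*The true pair is certified.* For (E) this follows from Lemma 1(b) if $n\ge C(\sqrt{sL}+L)/a^2$.

For (P), suppose $n\ge C(s+L)$. By Fact 1, the best rank-$r$ approximation of the sample block $S\times T$ is w.h.p. within $B^{-3}/2$ of $A$. Fact 5 then gives $\|A_{i*}W_y\|_2\ge a/2$ for all $i\in S$, and likewise for columns. So Lemma 1(b) applies, with $t=r$, if also $n\ge C(\sqrt{rL}+L)/a^2$.

When $n\ge Cn^*$, one of the two conditions holds. The decoder uses that variant and returns the certified pair. ∎

### B. Proof of part B

It suffices to treat each of the two terms of (1).

**First term.** Let $U_0$ and $V_0$ be flat, of sizes $(s-1)\times r$ and $s\times r$. Start from the flat block they define. Add one more row $zw^TV_0^T$ at one of the $p-s+1$ free positions, where $z=\zeta/3$ and $w$ is uniform on $\{\pm r^{-1/2}\}^r$. The nonzero singular values lie in $[1/6,1/5]$. So each row of $U$ is at least five times as long as the corresponding row of $\Sigma_{xy}$, and A4 holds.

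Take the law without the extra row as reference. After whitening all other variables, Fact 3 gives

$$1+\chi^2=E(1-\beta\omega)^{-n},\qquad\beta=\frac{z^2}{1-\rho^2},\quad\omega=\langle w,w'\rangle .$$

If $r\le L$, bound this by $e^{2n\beta}$. If $r>L$, use $-\log(1-u)\le u+u^2$ for $|u|\le1/2$. Since $\omega$ is sub-Gaussian with variance proxy $1/r$, Cauchy–Schwarz gives the bound

$$e^{n^2\beta^2/r}(1-4n\beta^2/r)^{-1/4}.$$

In both cases, $n\le c(L+\sqrt{rL})/\zeta^2$ implies $\mathrm{KL}\le L/10+1$. Fact 4 gives error at least $1/2$.

**Second term.** If $s\zeta^2<12\log s$, the first term is at least $s/12$ and there is nothing to prove. Otherwise let $m=\lfloor s/4\rfloor$ and $k=\lceil s\zeta^2\rceil\le r/4$. Fix a flat block of sparsity $s-2m$ and rank $r-2k$. On the other coordinates draw an independent block from $\Pi(m,k)$. The resulting law is in the class with probability tending to one as $s\to\infty$.

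**Lemma 2.** *Draw $A,A'$ independently from $\Pi(m,k)$. Condition on their supports, which share $j_x$ and $j_y$ complex coordinates in the two views. Then*

$$E\det(I-tA^TA')^{-n}=\sum_{d\ge0}c_dt^{2d},\qquad|t|\le1,$$

*where $c_0=1$, $c_d\ge0$, and:*

*(a) If $j_x=j_y=m$ and $n\le m$, then $\sum_dc_d\le\frac54\exp\{(nk/m)^2/4\}$.*

*(b) For $d\ge1$, $c_d\le\{(nk/\sqrt d+n+k+d)^2(j_x+d)(j_y+d)/m^4\}^d$.*

Fix the support in the second view and let the support in the first view vary. The number $N$ of choices satisfies $\log N\ge csL$. Take the flat block alone as reference. For $n\le m$, Fact 3 and Lemma 2(a) give

$$\mathrm{KL}\le1+Cn^2\zeta^4 .$$

If $n\le c\min\{s,\sqrt{sL}/\zeta^2\}$, Fact 4 gives average error at least $3/4$. Discarding the laws outside the class leaves error at least $1/2$. ∎

## Appendix D. Proof of Theorem 3

### A. Proof of part A

Split the sample in two, and let $\delta$ be a small constant. By Fact 1 and a union bound, on the first half $\widehat\Sigma$ is w.h.p. within $\delta$ of $\Sigma$ on every principal submatrix with $2s$ coordinates from each view.

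Choose any member $\Sigma'$ of the class with this property. The matrices $\Theta$ and $\Theta'$ are given by the block formula of Appendix B on the union of their supports. Hence $\|\Theta'-\Theta\|\le C\delta$.

Let $W$ be an orthonormal basis of the row space of $\Theta'$. The regression of $W^TY$ on $X$ has coefficient $\Gamma=\Theta\Sigma_yW$. By Fact 5, for $i\in S$,

$$\|\Gamma_{i*}\|_2\ge\frac{\Theta_{i*}\Sigma_yWW^T\Theta_{i*}^T}{\|\Theta_{i*}\|_2}\ge(B^{-1}-C\delta)\|\Theta_{i*}\|_2\ge\frac\theta{2B}.$$

On the second half, minimize $\|\mathbf YW-\mathbf XM\|_F$ over matrices $M$ with at most $s$ nonzero rows. Let $\widehat M$ be a minimizer and let $\Gamma^*$ be the least squares fit on $S$.

The rows of $\Gamma^*-\Gamma$ are conditionally Gaussian in $\mathbb R^r$. So are the gradient rows $\xi_i^T(I-P_S)\mathbf YW/n$, which vanish for $i\in S$. All these covariances are w.h.p. at most $CI/n$, so all these rows have norm at most $C\sqrt{(r+L)/n}$.

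Suppose $\widehat M$ misses $e$ rows of $S$. Then it has at most $e$ rows outside $S$. With $\Delta=\widehat M-\Gamma^*$, optimality and Fact 2 give

$$c\|\Delta\|_F^2\le\|\mathbf X\Delta\|_F^2/n\le C\sqrt{e(r+L)/n}\,\|\Delta\|_F .$$

But $\|\Delta\|_F^2\ge ce\theta^2$, so $e=0$. The set $T$ is recovered symmetrically. ∎

### B. Proof of part B

If $r\le\sqrt s$, then $n^*\ge s$ and Theorem 2B applies. Assume $r>\sqrt s$, and fix an integer $K\ge4/\varepsilon$.

**Step 1: two chains.** Let $\Gamma$ be the $K\times K$ tridiagonal matrix with diagonal entries $1$ and off-diagonal entries $1/4$. For $h\in\{0,1\}$ put

$$N_h=\tfrac18(\Gamma+h\,e_Ke_K^T),\qquad\mathsf C_h=\begin{pmatrix}\Gamma&N_h\\N_h&I\end{pmatrix},\qquad\mu=\begin{pmatrix}e_1\\e_1/8\end{pmatrix}.$$

The eigenvalues of $\Gamma$ lie in $[\frac12,\frac32]$ and those of $N_h$ in $[\frac1{16},\frac5{16}]$. Hence $\mathsf C_h\succeq\frac3{16}I$.

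*Chain $h$* consists of $K$ variables from each view, with law $N(0,\mathsf C_h)$. To *attach* a standard normal variable $X_0$ of the first view to the chain, add $X_0\mu$ to it. In the regression of the chain's $Y$ variables on $X_0$ and the chain's $X$ variables, the coefficient of $X_0$ is

$$\tfrac18e_1-N_h\Gamma^{-1}e_1=-\tfrac h8(\Gamma^{-1})_{K1}\,e_K .$$

Here $|(\Gamma^{-1})_{K1}|=4^{1-K}/\det\Gamma\ge4^{1-K}$. So $X_0$ is inactive if $h=0$ and active if $h=1$. The coefficient matrix of the other variables has singular values at least $1/24$.

**Step 2: the priors.** Let $m=\lfloor s/4\rfloor$ and $r_0=\lfloor r/4\rfloor$. A *block of type $h$* consists of $X_0$ and $m$ further variables from each view. These variables form the following groups, independent before $X_0$ is attached:

- one copy of each chain, with $X_0$ attached to chain $h$;
- $r_0-2K$ standard normal pairs with correlation $1/8$;
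- $\nu=m-r_0\ge m/2$ standard normal variables in each view.

We then rotate the $m$ variables of each view by independent Haar orthogonal matrices, leaving $X_0$ unchanged.

The block has rank $r_0$. Its marginal eigenvalues and nonzero canonical correlations are bounded above and below by absolute constants. The coefficient matrix of the regression of $Y$ on $X$ is $U\Lambda V^T\Sigma_y$, so each row of $U$ is at least a constant times as long as the corresponding row of coefficients.

A rotated row of this matrix, or of $V$, has norm at least a constant times the projection of a uniform unit vector onto an $r_0$-dimensional subspace. Since $r_0\ge\sqrt s/5$, all these norms are at least $c\sqrt{r/s}$ with probability tending to one. In type $1$, the row of $X_0$ has norm at least $c4^{-K}$.

Take two independent blocks, of types $(1,0)$ under the first prior and $(0,1)$ under the second. Add a fixed flat block to bring the sparsities to $s$ and the rank to $r$. For $c_\varepsilon$ small, both priors lie in the class with probability tending to one, and their supports differ. It remains to show that the samples from a block of type $0$ and a block of type $1$ are close in total variation.

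**Step 3: interpolation.** Let $x\in\mathbb R^n$ be the column of $X_0$. Let $\mathsf G=(\mathsf G_x,\mathsf G_y)$ be the $n\times n$ Gram matrices of the other $m$ columns in each view. Because of the rotations, the law of the data given $(x,\mathsf G)$ does not depend on $h$. So we condition on $x$ and compare the laws of $\mathsf G$.

For $t\in[0,1]$, attach $X_0$ to both chains, with weights $a_1=\sqrt t$ and $a_0=\sqrt{1-t}$. The stacked columns of chain $h$ then form a vector

$$\xi_h\sim N(a_hv,\mathbf C_h),\qquad v=\mu\otimes x,\quad\mathbf C_h=\mathsf C_h\otimes I_n .$$

For symmetric $n\times n$ matrices $\Phi_x,\Phi_y$, let $\boldsymbol\Phi$ act as $\Phi_x$ on each $X$ column of a chain and as $\Phi_y$ on each $Y$ column. The Gaussian formula for quadratic forms shows that $\varphi_t=Ee^{i\langle\Phi,\mathsf G\rangle}$ satisfies

$$\partial_t\varphi_t=i(q_1-q_0)\varphi_t,\qquad q_h=v^T\boldsymbol\Phi(I-2i\mathbf C_h\boldsymbol\Phi)^{-1}v,$$

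$$E[\xi_he^{i\langle\Phi,\mathsf G\rangle}]=a_h(I-2i\mathbf C_h\boldsymbol\Phi)^{-1}v\,\varphi_t .$$

Expand the inverse in $q_h$ as a geometric sum with $K$ terms plus a remainder. The vector $v$ is supported on site $1$ of the chain. Each factor $\mathbf C_h\boldsymbol\Phi$ moves the support by at most one site, and $\mathsf C_1-\mathsf C_0$ is supported on site $K$. So the $K$ terms are the same for $h=0$ and $h=1$, and

$$\partial_t\varphi_t=\sum_{h=0}^1\frac{(-1)^{1-h}\,i}{a_h}\,E\big[v^T\boldsymbol\Phi(2i\mathbf C_h\boldsymbol\Phi)^K\xi_h\;e^{i\langle\Phi,\mathsf G\rangle}\big].\tag{4}$$

Each expectation in (4) is a linear combination, with total weight at most a constant $C_K$, of terms

$$E\big[x^T\Phi_{b_0}\cdots\Phi_{b_K}\xi\;e^{i\langle\Phi,\mathsf G\rangle}\big].\tag{5}$$

Here $b_j\in\{x,y\}$ and $\xi$ is one column of a chain.

**Step 4: smoothing.** Write $\mathsf G=\mathsf W+\mathsf H$, where $\mathsf W$ is the contribution of the $\nu$ noise columns of each view. Then $\mathsf W$ is a pair of independent Wishart matrices, independent of $(\xi,\mathsf H)$. Let $w$ be its density. Let $\partial_b$ be the matrix of differential operators with entries $\frac{1+\delta_{ij}}2\,\partial/\partial(\mathsf G_b)_{ij}$.

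**Lemma 3.** *For each $k$, if $\nu\ge4n$ and $\nu$ is large in terms of $k$, then for all $b_1,\dots,b_k$,*

$$\int\|\partial_{b_1}\cdots\partial_{b_k}w\|\le C_k(n/\nu)^{k/2}.$$

By integration by parts, (5) is, up to a factor of modulus one, the Fourier transform of

$$g\mapsto E\big[x^T(\partial_{b_0}\cdots\partial_{b_K}w)(g-\mathsf H)\,\xi\big].$$

By Lemma 3, this function has $L_1$ norm at most $C_K\|x\|_2\,E\|\xi\|_2\,(n/\nu)^{(K+1)/2}$.

Integrate (4) over $t$, using $\int_0^1a_h^{-1}dt=2$. Then use the uniqueness of Fourier transforms and average over $x$. The total variation distance between the two types is at most

$$C_K\,n\,(n/s)^{(K+1)/2}\le C_K/s .$$

So the two priors cannot be distinguished, and every decoder has worst-case error at least $1/2-o(1)$. ∎

## Appendix E. Proof of Theorem 4

Put $m=s/2$ and $k=r/2$. By Fact 3 and Lemma 2,

$$\|\mathbb L^{\le D}\|_{L_2(\mathbb Q)}^2=\sum_{4d\le D}Ec_d .$$

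The overlaps $j_x,j_y$ are independent hypergeometric variables with mean $\bar j=2m^2/p$. Their moment generating function is at most that of a Poisson variable with the same mean. With $t=d/(\bar j+d)\le1$,

$$E(j_x+d)^d\le(\bar j+d)^dEe^{t(j_x-\bar j)}\le(\bar j+d)^de^{\bar jt^2}\le\{e(\bar j+d)\}^d .$$

Lemma 2(b) now gives, for $d\ge1$,

$$Ec_d\le\Big\{e\Big(\frac2p+\frac d{m^2}\Big)\Big(\frac{nk}{\sqrt d}+n+k+d\Big)\Big\}^{2d}.$$

Under the hypotheses, the expression in braces is at most $1/2$ for all $d\le D$. Hence the sum is at most $\sum_d4^{-d}=4/3$. ∎

## Appendix F. Proof of Theorem 5

Use the reduction and notation of Appendix C. W.h.p., every entry of $\widehat\Sigma_{xy}$ is within $b=C\sqrt{L/n}$ of $A$. Let $I_0$ be the set of rows of $\widehat\Sigma_{xy}$ with an entry exceeding $b$ in absolute value. Then $I_0\subset S$, and $I_0$ contains every row of $A$ with an entry exceeding $2b$.

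Let $t=C'(u^2L+uL^2)$, with $C'$ large. For each $J'\subset[p]$ of size at most $t$, form the candidate

$$I(J')=I_0\cup\{i:x_i\text{ passes }\mathbf Y_{J'}\}.$$

Form candidates for $T$ in the same way. Among the pairs of candidates of size $s$, return one that is certified by variant (E). This takes time $p^{O(1+t)}$. Since w.h.p. exactly the true pair is certified, it suffices to show that $S$ is a candidate.

If $t\ge2s$, take $J'=T$ and apply Lemma 1. Otherwise keep each element of $T$ independently with probability $\pi=t/(2s)$. The resulting set $J'$ has size at most $t$ with probability at least $1/2$. For a row $i\in S$ with all entries at most $2b$, Chernoff's bound gives

$$P\Big(\sum_{j\in J'}A_{ij}^2<\frac{\pi a^2}2\Big)\le\exp\Big(-\frac{\pi a^2}{32b^2}\Big)\le\exp\Big(-\frac{ct}{uL}\Big)\le\frac1{4s}.$$

So some deterministic $J'$ of size at most $t$ works for all such rows. Since $n\pi a^2/2\ge ct/u\ge C(\sqrt{tL}+L)$, Lemma 1(b) shows that these rows pass $\mathbf Y_{J'}$ w.h.p. By Lemma 1(a), w.h.p. no row outside $S$ does. Thus $I(J')=S$. ∎

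## Appendix G. Proofs of the Auxiliary Lemmas

### Proof of Lemma 1

Part (a) is the Gaussian chaos bound [23, Example 2.12],

$$P(x^THx-\operatorname{tr}H>2\|H\|_F\sqrt u+2\|H\|u)\le e^{-u},$$

with $u=10L$ and $\operatorname{tr}H=0$.

For (b), note that $n\ge CL$. Rotate the columns $z_j$ of $Z$ so that only $z_1$ is correlated with $x$. Then

$$x^THx=\sum_j\big(\langle x,z_j\rangle^2-\|x\|_2^2\|z_j\|_2^2/n\big).$$

The following bounds hold with probability $1-Cp^{-10}$. First, $\langle x,z_1\rangle\ge n\|\alpha\|_2/2$ and $\|x\|_2^2,\|z_1\|_2^2\le2n$. Next, given $x$, the terms with $j\ge2$ sum to $\|x\|_2^2$ times the difference of a $\chi^2_{t-1}$ variable and a $\chi^2_{n(t-1)}/n$ variable. Each of these is within $C(\sqrt{tL}+L)$ of $t-1$. So

$$x^THx\ge n^2\|\alpha\|_2^2/4-Cn(\sqrt{tL}+L).$$

Finally, $\|ZZ^T-tI\|\le C(\sqrt{nt}+n)$. The matrix $H$ is the traceless part of $ZZ^T$, so $\|H\|\le C(\sqrt{nt}+n)$. Treating $t\ge n$ and $t<n$ separately also gives $\|H\|_F\le Cn\sqrt t$. The threshold is therefore at most $Cn(\sqrt{tL}+L)$, which proves (b). ∎

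### Proof of Lemma 2

**An exact formula.** For a partition $\kappa$, let $\chi_\kappa$ be its Schur function, evaluated at the eigenvalues of a matrix. Let $H_\kappa$ be its product of hook lengths, and let $(a)_\kappa=\prod_{(i,j)\in\kappa}(a+j-i)$. We use the Cauchy and hook-content formulas [24]:

$$\det(I-M)^{-n}=\sum_\kappa\chi_\kappa(I_n)\chi_\kappa(M)\quad(\|M\|<1),\qquad\chi_\kappa(I_a)=(a)_\kappa/H_\kappa .$$

We also use Schur orthogonality. For Haar $W\in U(a)$ and partitions with at most $a$ rows,

$$E\,\chi_\kappa(MW)\overline{\chi_{\kappa'}(MW)}=\delta_{\kappa\kappa'}\frac{\chi_\kappa(MM^*)}{\chi_\kappa(I_a)},\qquad E\,\chi_\kappa(MWM'W^*)=\frac{\chi_\kappa(M)\chi_\kappa(M')}{\chi_\kappa(I_a)} .$$

Put $P=U_{\mathbb C}^*U'_{\mathbb C}$ and $Q=(V'_{\mathbb C})^*V_{\mathbb C}$. Then

$$\det(I-tA^TA')=|\det(I_k-t\rho^2PQ)|^2 .$$

The matrices $P,Q$ are independent, and their laws are invariant under left and right unitary multiplication. The two orthogonality formulas give

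$$E\,\chi_\kappa(PQ)\overline{\chi_{\kappa'}(PQ)}=\delta_{\kappa\kappa'}\frac{E\chi_\kappa(PP^*)\,E\chi_\kappa(Q^*Q)}{\chi_\kappa(I_k)^2}.$$

The matrix $PP^*$ has the same nonzero eigenvalues as $\mathsf PJ\mathsf P'J^*$. Here $\mathsf P,\mathsf P'$ are independent Haar projections of rank $k$ in $\mathbb C^m$, and $J$ is a partial permutation matrix of rank $j_x$. Two applications of the second formula give

$$E\chi_\kappa(PP^*)=\chi_\kappa(I_k)^2\chi_\kappa(I_{j_x})/\chi_\kappa(I_m)^2 .$$

The same holds for $Q^*Q$ with $j_y$. Therefore

$$c_d=\rho^{4d}\sum_{\kappa\vdash d}\frac{(n)_\kappa^2\,(k)_\kappa^2\,(j_x)_\kappa\,(j_y)_\kappa}{H_\kappa^2\,(m)_\kappa^4},\tag{6}$$

where $\kappa$ has at most $\min(n,k,j_x,j_y)$ rows. Every factor in (6) is positive.

**A hook bound.** Put $\ell_i=\max(\kappa_i,\sqrt d)$. We claim that

$$H_\kappa\ge4^{-d}\prod_i\ell_i^{\kappa_i}.$$

A row longer than $\sqrt d$ has hook product at least $\kappa_i!\ge(\kappa_i/e)^{\kappa_i}$. The other rows form a partition of some $d'\le d$ with the same hooks. An irreducible representation of the symmetric group on $d'$ letters has dimension at most $\sqrt{d'!}$. So by the hook length formula, these hooks have product at least

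$$\sqrt{d'!}\ge d^{d'/2}e^{-d'/2}e^{-d/(2e)} .$$

Since $e^{1+1/(2e)}<4$, the claim follows.

**Conclusion.** For $a\le m$, the ratio $(a+c)/(m+c)$ increases in $c$. So each term of (6), including the factor $\rho^{4d}$, is at most a product over cells. A cell in a row with $\ell_i=\ell\in[\sqrt d,d]$ contributes at most

$$16\rho^4\Big(\frac{nk/\sqrt d+n+k+\ell}{m+\ell}\Big)^2\frac{(j_x+\ell)(j_y+\ell)}{(m+\ell)^2}.$$

There are at most $2^d$ partitions of $d$, and $32\rho^4=2/81$. This proves (b).

In case (a), put $y=nk/m$. The squared factor is at most $(y/\sqrt d+2)^2\le8+2y^2/d$, and the last factor is $1$. Hence

$$c_d\le(16/81)^d\big(1+y^2/(4d)\big)^d\le5^{-d}e^{y^2/4}.$$

Summing over $d$ proves (a). ∎

### Proof of Lemma 3

For $\nu$ large, $w$ extended by zero is $k$ times continuously differentiable. Put

$$R_b=\nu\mathsf G_b^{-1},\qquad D_b=\partial_b\log w=\frac{\nu-n-1}{2\nu}R_b-\frac12I .$$

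Under $w$, for each fixed $q$, the $L_q$ norm of $\|R_b\|$ is at most $C_q$, and that of $\|D_b\|$ is at most $C_q\sqrt{n/\nu}$. To see this, use Fact 1 on the event $\mathsf G_b\succeq\nu I/16$. The complement has probability at most $e^{-c\nu}$, and is handled by Cauchy–Schwarz, because each diagonal entry of $R_b$ is distributed as $\nu/\chi^2_{\nu-n+1}$.

Call a *monomial* a product of matrices $R_b$ and $D_b$, multiplied by normalized traces $n^{-1}\operatorname{tr}$ of such products. Its *weight* is the total number of factors $D_b$. By Hölder's inequality, a monomial of weight $j$ has expected operator norm at most a constant times $(n/\nu)^{j/2}$.

For a monomial $M$ we have $\partial_b(wM)/w=D_bM+\partial_bM$. The first term has weight one more than $M$. For the second, write $R=R_b$ and use

$$(\partial_b)_{ij}R_{ll'}=-\frac{R_{li}R_{jl'}+R_{lj}R_{il'}}{2\nu}.$$

Differentiating the factor $R$ in a product $M_1RM_2$ gives

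$$-\frac1{2\nu}\big(RM_1^TRM_2+\operatorname{tr}(M_1R)\,RM_2\big).$$

Differentiating it in $n^{-1}\operatorname{tr}(M_1R)\,M_2$ gives

$$-\frac1{2\nu n}R(M_1+M_1^T)RM_2 .$$

Differentiating a factor $D_b$ gives the same expressions, multiplied by a number in $[0,1/2]$.

So $\partial_bM$ is a bounded number of monomials, with coefficients at most $n/\nu$, whose weights are lower than that of $M$ by at most one. Each derivative therefore gains a factor $\sqrt{n/\nu}$. Induction on $k$, starting from $M=I$, completes the proof. ∎

## References

[1] N. Laha and R. Mukherjee, "On support recovery with sparse CCA: Information theoretic and computational limits," arXiv:2108.06463.

[2] H. Hotelling, "Relations between two sets of variates," *Biometrika*, 1936.

[3] D. Witten, R. Tibshirani and T. Hastie, "A penalized matrix decomposition, with applications to sparse principal components and canonical correlation analysis," *Biostatistics*, 2009.

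[4] C. Gao, Z. Ma, Z. Ren and H. Zhou, "Minimax estimation in sparse canonical correlation analysis," *Ann. Statist.*, 2015.

[5] C. Gao, Z. Ma and H. Zhou, "Sparse CCA: Adaptive estimation and computational barriers," *Ann. Statist.*, 2017.

[6] Z. Wu et al., "Efficient canonical correlation analysis with sparsity," arXiv:2507.11160.

[7] G. Obozinski, M. Wainwright and M. Jordan, "Support union recovery in high-dimensional multivariate regression," *Ann. Statist.*, 2011.

[8] L. Ramesh, C. Murthy and H. Tyagi, "Sample-measurement tradeoff in support recovery under a subgaussian prior," arXiv:1912.11247.

[9] Z. Ma and Y. Wu, "Computational barriers in minimax submatrix detection," *Ann. Statist.*, 2015.

[10] W. Kong and G. Valiant, "Estimating learnability in the sublinear data regime," *NeurIPS*, 2018.

[11] N. Verzelen and E. Gassiat, "Adaptive estimation of high-dimensional signal-to-noise ratios," *Bernoulli*, 2018.

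[12] T. Zhang, "Multi-stage convex relaxation for feature selection," *Bernoulli*, 2013.

[13] N. Simon, J. Friedman, T. Hastie and R. Tibshirani, "A sparse-group lasso," *J. Comput. Graph. Statist.*, 2013.

[14] S. Hopkins, *Statistical Inference and the Sum of Squares Method*, Ph.D. thesis, Cornell University, 2018.

[15] D. Kunisky, A. Wein and A. Bandeira, "Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio," arXiv:1907.11636.

[16] A. Bandeira, D. Kunisky and A. Wein, "Computational hardness of certifying bounds on constrained PCA problems," *ITCS*, 2020.

[17] R.-D. Buhai, J.-T. Hsieh, A. Jain and P. Kothari, "The quasi-polynomial low-degree conjecture is false," *FOCS*, 2025.

[18] S. Mao, "The polynomial-time low-degree conjecture is false," arXiv:2607.20318.

[19] Y. Ding, D. Kunisky, A. Wein and A. Bandeira, "Subexponential-time algorithms for sparse PCA," *Found. Comput. Math.*, 2024.

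[20] G. Holtzman, A. Soffer and D. Vilenchik, "A greedy anytime algorithm for sparse PCA," *COLT*, 2020.

[21] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[22] P.-L. Loh and M. Wainwright, "High-dimensional regression with noisy and missing data: Provable guarantees with nonconvexity," *Ann. Statist.*, 2012.

[23] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[24] I. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[25] Y. Ingster, A. Tsybakov and N. Verzelen, "Detection boundary in sparse regression," *Electron. J. Statist.*, 2010.
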